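\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\BB}{\mathcal B}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\zb}{\bar z}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Generic Hitchin minimal surfaces]{Generic Hitchin minimal surfaces\\ are negatively curved}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{harmonic maps, minimal surfaces, Hitchin representations, Higgs bundles}
\subjclass[2020]{Primary 53C43; Secondary 53C07, 53C42, 58E20}

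\begin{abstract}
Dai and Li conjectured that the equivariant minimal surfaces of a Hitchin representation are never tangent to a flat of the symmetric space, and hence have negative Gauss curvature. We prove the assertion about the Gauss curvature for all equivariant minimal surfaces of almost every Hitchin representation, in every genus and for every split simple group of rank $\ell\ge3$. The possible exceptions have codimension at least $2\ell-5$. For $\ell\geq4$, an explicit Zariski open condition on the holomorphic differentials gives negative curvature at all energies, with a bound of optimal order. We also show that, on every closed Riemann surface of genus at least two, almost every Hitchin harmonic map in rank $\ell\ge3$ is a negatively curved immersion. The conjecture in its full strength is not settled here.
\end{abstract}

\maketitle

\section{Summary of results}\label{sec:summary}

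We bound the curvature of a Hitchin minimal surface in terms of the \emph{Wronskians} of its holomorphic differentials (Proposition \ref{wronskian}). In Theorem \ref{all-energies}, this gives negative curvature at all energies for a Zariski open set of differentials, in rank at least four. Theorem \ref{finite} shows that the curvature of any Hitchin minimal surface has at most finitely many zeros. In Theorem \ref{rays} we show that, on every ray of differentials which is not \emph{isotrivial}, the curvature is negative except at a discrete set of parameters. Our main result is Theorem \ref{generic}: in rank at least three, all the minimal surfaces of almost every Hitchin representation are negatively curved. Theorem \ref{harmonic} is its counterpart for harmonic maps which are not conformal, and proves that they are generically immersions. Remark \ref{open} says what is left open.

\section{Introduction and Preliminaries}\label{sec:intro}

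Let $S$ be a closed oriented surface of genus $g\ge2$, and let $G$ be a split real simple Lie group of adjoint type and rank $\ell$. The basic example is $\PSL(n,\R)$, with $\ell=n-1$. Recall that a representation $\rho:\pi_1(S)\to G$ is called \emph{Hitchin} if it can be deformed to a discrete faithful representation into a principal $\PSL(2,\R)$. We fix a component $\Hit$ of the space of conjugacy classes of such representations; it is a manifold of dimension $(2g-2)\dim G$ \cite{hitchin}.

Let $N=G/H$ be the symmetric space of $G$, with Cartan decomposition $\mathfrak g=\mathfrak h\oplus\pp$ and with the metric given by the Killing form $\langle\,,\rangle$. For each marked Riemann surface structure $X$ on $S$ and each Hitchin representation $\rho$, there is a unique $\rho$-equivariant harmonic map $f:\widetilde X\to N$ \cite{corlette}. We call it a \emph{Hitchin harmonic map}. In a local complex coordinate $z$, set
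$$
\phi=\pa_zf,\qquad \psi=\nabla_z\phi,\qquad F=[\phi,\bar\phi],
$$
where $\nabla$ is the pull-back of the canonical connection of $N$. Here the complexified tangent spaces of $N$ are identified with $\pp_\C$, up to the action of $H$, so that the bracket and the invariant polynomials are well defined and parallel. Harmonicity reads $\nabla_{\zb}\phi=0$. We extend $\langle\,,\rangle$ complex bilinearly, and write $|\cdot|$ for the Hermitian norm on $\mathfrak g_\C$ defined by it and the Cartan involution. For background, see \cite{li}.

Choose homogeneous generators $P_1,\dots,P_\ell$ of the invariant polynomials on $\mathfrak g_\C$, of degrees $2=d_1<d_2\le\dots\le d_\ell$, with $P_1(v)=\langle v,v\rangle$. Then $q_j=P_j(\phi)\,dz^{d_j}$ is a holomorphic differential on $X$. We denote its local coefficient by $q_j$ too, and the $z$-derivative of that coefficient by $q_j'$. Since $P_j$ is parallel,
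\begin{equation}\label{chain}
q_j=P_j(\phi),\qquad q_j'=dP_j(\phi)\psi .
\end{equation}
Hitchin \cite{hitchin} proved that $\rho\mapsto q=(q_1,\dots,q_\ell)$ is a diffeomorphism from $\Hit$ onto
$$
B(X)=\bigoplus_{j=1}^{\ell}H^0(X,K_X^{d_j}).
$$
We write $f_q$ for the harmonic map with differentials $q$, and we let $t\in\C$ act on $B(X)$ by $t\cdot q=(t^{d_j}q_j)_j$.

We shall need the form of Hitchin's construction. Fix a Kostant slice $e+\mathrm{span}(e_1,\dots,e_\ell)\subset\mathfrak g_\C$, where $e$ is principal nilpotent. By \cite{kostant}, the elements of the slice are regular, and $(P_1,\dots,P_\ell)$ maps it isomorphically onto $\C^\ell$. Up to a constant factor, $\phi\,dz$ is identified with a Higgs field
\begin{equation}\label{section}
\Phi=e+\sum_j s_je_j,\qquad s_j\in H^0(X,K_X^{d_j}),
\end{equation}
on a holomorphic principal bundle which depends only on $X$. Replacing $q$ by $t\cdot q$ multiplies $s_j$ by $t^{d_j}$. The form $\bar\phi\,d\zb$ is then identified with the adjoint of $\Phi$ for the unique metric which solves Hitchin's equation. In particular, \emph{$\phi$ is everywhere a regular element of $\mathfrak g_\C$}, and so it never vanishes.

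The map $f_q$ is conformal precisely when $q$ lies in
$$
B_0(X)=\{q\in B(X):q_1=0\}.
$$
As $\phi\ne0$, it is then an immersion, which we call a \emph{Hitchin minimal surface}. Every Hitchin representation has such a surface \cite{labourie-energy,labourie-cyclic}. It is unique when $\ell=2$ \cite{labourie-cyclic}, but need not be when $\ell\ge3$ \cite{sagman-smillie-unstable}.

The \emph{negative curvature conjecture} of S.~Dai and Q.~Li \cite{dai-li}, stated for $\PSL(n,\R)$, makes two assertions about a Hitchin minimal surface, the first of which implies the second:
\begin{enumerate}
\item[(A)] it is never tangent to a flat of $N$, that is, $F$ has no zeros;
\item[(B)] the induced metric has strictly negative Gauss curvature.
\end{enumerate}
Dai and Li proved both when the only non-zero differential has degree $n$ or $n-1$, which covers the groups of rank two. N.~Sagman and O.~To\v{s}i\'c \cite{sagman-tosic} proved them when only the differential of top degree is non-zero, for all $G$ not of type $E_7$ or $E_8$. Li \cite[Conjectures 9.1 and 9.3]{li} extended the conjecture to all Hitchin harmonic maps. In that form it also implies:
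\begin{enumerate}
\item[(C)] every Hitchin harmonic map is an immersion.
\end{enumerate}
Statement (C) goes back to A.~Sanders \cite{sanders}, who observed that $\phi$ has no zeros. That fact does not exclude points of rank one when $q_1\ne0$, and (C) is recorded as a conjecture in \cite{slegers}.

We prove (B) and (C) for almost every Hitchin representation when $\ell\ge3$. The proofs in \cite{dai-li,sagman-tosic} use a symmetry of finite order, which reduces Hitchin's equation to a Toda system with a maximum principle. General differentials have no such symmetry. We show instead that a point where (B) or (C) fails satisfies, besides $F=0$, a condition on the $1$-jet of $q$ which is unchanged by $q\mapsto t\cdot q$. When $\ell\ge4$, a generic $q$ satisfies this condition nowhere. When $\ell=3$, the condition cannot in general be avoided. However, the points where it holds do not move with $t$, so that we can continue $F$ analytically at those points to $t=0$, where it does not vanish.

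\section{Degenerate points of Hitchin harmonic maps}\label{sec:degenerate}

Let $f=f_q$. Where $f$ is an immersion, we denote by $\kappa$ the Gauss curvature of the induced metric and by $\nu$ the normal component of $\psi$. We call $x\in X$ \emph{degenerate} if either $f$ is not an immersion at $x$, or it is an immersion there and $\kappa(x)=0$. The following is a standard form of the Gauss equation, cf.\ \cite{dai-li,sanders}.

\begin{proposition}\label{gauss}
Where $f$ is an immersion,
\begin{equation}\label{eq:gauss}
\kappa=-\frac{|F|^2+|\nu|^2}{|\phi|^4-|q_1|^2}.
\end{equation}
Hence $x$ is degenerate if and only if $F(x)=0$ and one of the following holds at $x$:
\begin{enumerate}
\item[(i)] $\phi$ and $\bar\phi$ are linearly dependent;
\item[(ii)] $\psi=a\phi+b\bar\phi$ for some $a,b\in\C$.
\end{enumerate}
If $q_1\equiv0$, then {\rm(i)} never holds, and
\begin{equation}\label{normal}
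\psi=a\phi+\nu,\qquad a=\pa_z\log|\phi|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $z=u+iv$, so that $f_u=\phi+\bar\phi$ and $f_v=i(\phi-\bar\phi)$. Then
$$
|f_u|^2|f_v|^2-\langle f_u,f_v\rangle^2=4(|\phi|^4-|q_1|^2).
$$
The curvature tensor of $N$ is $R(U,V)W=-[[U,V],W]$, so
$$
\langle R(f_u,f_v)f_v,f_u\rangle=-|[f_u,f_v]|^2=-4|F|^2 .
$$
Since $\nabla_{\zb}\phi=0$, the second fundamental form has components $\mathrm{II}_{uu}=-\mathrm{II}_{vv}=\nu+\bar\nu$ and $\mathrm{II}_{uv}=i(\nu-\bar\nu)$. Therefore
$$
\langle \mathrm{II}_{uu},\mathrm{II}_{vv}\rangle-|\mathrm{II}_{uv}|^2=-4|\nu|^2,
$$
and the Gauss equation gives \eqref{eq:gauss}. The map fails to be an immersion exactly where (i) holds, and (i) implies $F=0$. This gives the description of the degenerate points.

Now suppose that $q_1\equiv0$. Then $\phi$ is isotropic and non-zero, so it is independent of $\bar\phi$. Write $\psi=a\phi+b\bar\phi+\nu$. Pairing with $\phi$ gives $b|\phi|^2=\frac12q_1'=0$, and pairing with $\bar\phi$ gives $a|\phi|^2=\pa_z|\phi|^2$.
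\end{proof}

The product of the roots extends to an invariant polynomial on $\mathfrak g_\C$, the \emph{discriminant}, which is non-zero precisely on the regular semisimple elements. It is a polynomial in the $P_j$, so its value on $\phi$ is a holomorphic differential $\delta(q)$ determined by $q$.

\begin{proposition}\label{discriminant}
If $\delta(q)$ vanishes at $x$, then $F(x)\ne0$. In particular, if $\delta(q)\equiv0$, then $f_q$ is a negatively curved immersion which is nowhere tangent to a flat. This applies to $q=0$.
\end{proposition}

\begin{proof}
If $F(x)=0$, the real and imaginary parts of $\phi(x)$ are commuting elements of $\pp$. Hence $\phi(x)$ is semisimple. It is also regular, so its discriminant is non-zero. The rest follows from Proposition \ref{gauss}.
\end{proof}

\begin{example}\label{ex:psl}
For $G=\PSL(n,\R)$, we may use as differentials the coefficients of the characteristic polynomial
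$$
y^n+\alpha_2y^{n-2}+\dots+\alpha_{n-1}y+\alpha_n
$$
of $\phi$. If $\alpha_{n-1}=\alpha_n=0$, then $\delta\equiv0$. Thus (A), (B) and (C) hold for such maps, whatever the differentials $\alpha_2,\dots,\alpha_{n-2}$.
\end{example}

We record the consequence of the Riemann--Roch theorem which we use to count dimensions.

\begin{lemma}\label{jets}
Let $d\ge2$ and $x\in X$. The linear map $\eta\mapsto\eta(x)$ from $H^0(X,K_X^d)$ to $\C$ is onto. The linear map $\eta\mapsto(\eta(x),\eta'(x))$ to $\C^2$ is also onto, unless $d=g=2$ and $x$ is a Weierstrass point.
\end{lemma}

\begin{proof}
Take $m=1$ for the first map and $m=2$ for the second. The map is onto if $H^1(X,K_X^d(-mx))=0$, that is, if $K_X^{1-d}(mx)$ has no non-zero sections. This bundle has negative degree unless $m=d=g=2$. In that case it has degree zero, and it is trivial only if $2x$ is a canonical divisor.
\end{proof}

\section{Wronskians and curvature}\label{sec:wronskians}

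In this section $q\in B_0(X)$, so that the induced metric is $ds^2=2|\phi|^2|dz|^2$. For $2\le i<j\le\ell$, we define the \emph{Wronskian}
$$
W_{ij}(q)=\bigl(d_i\,q_i\,q_j'-d_j\,q_j\,q_i'\bigr)\,dz^{d_i+d_j+1}.
$$
The terms involving the second derivative of a change of coordinate cancel, so $W_{ij}(q)$ is a holomorphic differential on $X$. It satisfies
\begin{equation}\label{scaling}
W_{ij}(t\cdot q)=t^{d_i+d_j}W_{ij}(q).
\end{equation}

\begin{proposition}\label{wronskian}
There is a constant $c>0$, depending only on $G$ and the $P_j$, such that every Hitchin minimal surface satisfies
\begin{equation}\label{eq:wronskian}
\kappa\le-c\sum_{i<j}\|W_{ij}(q)\|^2 ,
\end{equation}
where $\|\cdot\|$ is the pointwise norm in the induced metric. In particular, every zero of $\kappa$ is a common zero of the Wronskians.
\end{proposition}

\begin{proof}
By \eqref{chain}, the coefficient of $W_{ij}$ is the value at $\psi$ of the linear form
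$$
d_iP_i(\phi)\,dP_j(\phi)-d_jP_j(\phi)\,dP_i(\phi).
$$
Euler's identity $dP_j(\phi)\phi=d_jP_j(\phi)$ shows that this form vanishes on $\phi$. By \eqref{normal}, we may therefore replace $\psi$ by $\nu$. The form is a homogeneous polynomial of degree $d_i+d_j-1$ in $\phi$, so
$$
|W_{ij}|\le C\,|\phi|^{d_i+d_j-1}|\nu| .
$$
Together with \eqref{eq:gauss}, this gives
$$
-\kappa\ge\frac{|\nu|^2}{|\phi|^4}\ge\frac{|W_{ij}|^2}{C^2\,|\phi|^{2(d_i+d_j+1)}} .
$$
The last expression is a constant multiple of $\|W_{ij}\|^2$. Averaging over the pairs $i<j$ yields \eqref{eq:wronskian}.
\end{proof}

To use this at high energy, we need a case of Simpson's estimate for the Higgs field \cite[Lemma 2.7]{simpson}. We include the short proof. Let $\sigma$ be the hyperbolic metric of $X$.

\begin{lemma}\label{energy}
For each $q\in B_0(X)$, there is a constant $C$ such that the induced metric of $f_{t\cdot q}$ satisfies $ds^2\le C(1+|t|^2)\,\sigma$ for all $t\in\C$.
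\end{lemma}

\begin{proof}
An element $v\in\pp_\C$ with $[v,\bar v]=0$ and $P_j(v)=0$ for all $j$ is both semisimple and nilpotent, and so is zero. By homogeneity and compactness of the unit sphere, there is $c_0>0$ with
\begin{equation}\label{norm}
c_0|v|^2\le|[v,\bar v]|+\max_j|P_j(v)|^{2/d_j},\qquad v\in\pp_\C .
\end{equation}
Write $ds^2=E\sigma$, so that $E\kappa=-1-\frac12\Delta_\sigma\log E$. At a maximum point of $E$ we have $-\kappa\le1/E$. Choose $z$ such that $\sigma=2|dz|^2$ at that point. There $E=|\phi|^2$, and \eqref{eq:gauss} gives $|F|^2\le-\kappa E^2\le E$. By \eqref{norm}, $c_0E\le\sqrt E+C_1|t|^2$, where $C_1$ depends only on $X$ and $q$. The lemma follows.
\end{proof}

\begin{theorem}\label{all-energies}
Let $\ell\ge4$, and let $\mathcal S\subset B_0(X)$ be the set of those $q$ whose Wronskians have a common zero.
\begin{enumerate}
\item[(i)] $\mathcal S$ is a $\C^*$-invariant algebraic subset of complex codimension at least $\ell-3$.
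\item[(ii)] For each $q\in B_0(X)\setminus\mathcal S$, there are constants $c_q,C_q>0$ such that the curvature $\kappa_t$ of $f_{t\cdot q}$ satisfies
\begin{equation}\label{pinch}
-\frac{C_q}{1+|t|^2}\le\max_X\kappa_t\le-\frac{c_q}{1+|t|^2}\qquad\text{for all }t\in\C .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The equations $W_{ij}(q)(x)=0$ define an algebraic subset of $X\times B_0(X)$. Since $X$ is projective, its projection $\mathcal S$ is algebraic, and it is invariant by \eqref{scaling}. For fixed $x$, the equations say that the vectors $(d_jq_j(x))_{j\ge2}$ and $(q_j'(x))_{j\ge2}$ of $\C^{\ell-1}$ are linearly dependent. Dependent pairs have codimension $\ell-2$ among all pairs. As $d_j\ge3$ for $j\ge2$, Lemma \ref{jets} shows that the equations have the same codimension in $B_0(X)$. Letting $x$ vary lowers this by at most one.

(ii) First let $|t|\ge1$. By compactness, there is $\varepsilon>0$ such that, at each point of $X$, some $W_{ij}(q)$ has $\sigma$-norm at least $\varepsilon$. For that pair, put $m=d_i+d_j$. By \eqref{scaling} and Lemma \ref{energy}, at that point
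$$
\|W_{ij}(t\cdot q)\|^2\ge\frac{\varepsilon^2|t|^{2m}}{\bigl(C(1+|t|^2)\bigr)^{m+1}} ,
$$
and \eqref{eq:wronskian} gives the upper bound in \eqref{pinch}. For the lower bound, note that $q\ne0$ and that $|P_j(v)|^{2/d_j}\le C'|v|^2$. Hence the area of $(X,ds^2)$ is at least a positive constant times $|t|^2$. By the Gauss--Bonnet theorem, $\max\kappa_t\ge-4\pi(g-1)/\mathrm{Area}$.

For $0<|t|\le1$ we have $\kappa_t<0$ by \eqref{eq:wronskian}, and $\kappa_0<0$ by Proposition \ref{discriminant}. The function $\kappa_t(x)$ is continuous in $(t,x)$, see Lemma \ref{analytic} below. So \eqref{pinch} also holds for $|t|\le1$, after adjusting the constants.
\end{proof}

\begin{example}\label{ex:three}
Let $G=\PSL(n,\R)$ with $n\ge5$, and use the notation of Example \ref{ex:psl}. Choose $\alpha_3$ with simple zeros, and $\alpha_4$ such that $3\alpha_3\alpha_4'-4\alpha_4\alpha_3'$ is not identically zero. This Wronskian has at most $16(g-1)$ zeros. At each of them $(\alpha_3,\alpha_3')\ne(0,0)$, so the vanishing of $3\alpha_3\alpha_5'-5\alpha_5\alpha_3'$ there is a non-trivial linear condition on $\alpha_5$. Take $\alpha_5$ outside these finitely many hyperplanes. Then the minimal surface with differentials $(0,\alpha_3,\dots,\alpha_n)$ is negatively curved for \emph{every} choice of $\alpha_6,\dots,\alpha_n$.
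\end{example}

With no condition on $q$, we have the following. The local step is the classical argument of Hartman and Wintner \cite{hartman-wintner}, which is immediate in the real analytic setting.

\begin{theorem}\label{finite}
The curvature of any Hitchin minimal surface is negative outside a finite subset of $X$. If $W_{ij}(q)\not\equiv0$, this subset has at most $(d_i+d_j+1)(2g-2)$ points. In all cases, the geodesic flow of the induced metric on $X$ is Anosov.
\end{theorem}

\begin{proof}
By \eqref{eq:gauss}, the zeros of $\kappa$ are those of $s=(F,\nu)$. We have $\nabla_{\zb}\psi=R(\bar\phi,\phi)\phi=[F,\phi]$, and the function $a$ in \eqref{normal} satisfies $\pa_{\zb}a=-\kappa|\phi|^2$. Hence
$$
\nabla_{\zb}F=[\phi,\bar\nu]+\bar aF,\qquad
\nabla_{\zb}\nu=[F,\phi]+\kappa|\phi|^2\phi .
$$
On using \eqref{eq:gauss} again, we see that $|\pa_{\zb}s|\le C|s|$ in a real analytic local frame.

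The harmonic map $f$ is real analytic, and $\kappa\not\equiv0$ by the Gauss--Bonnet theorem. So, at a zero $z=0$ of $s$, we can write $s=s_m+O(|z|^{m+1})$, with $s_m\ne0$ a homogeneous polynomial of degree $m\ge1$ in $z$ and $\zb$. The differential inequality forces $\pa_{\zb}s_m=0$. Thus $s_m$ is $z^m$ times a non-zero vector, and the zero is isolated. This proves finiteness.

The numerical bound follows from Proposition \ref{wronskian}. Finally, every geodesic meets the set where $\kappa<0$. On a closed surface of non-positive curvature, this implies that the geodesic flow is Anosov \cite{eberlein}.
\end{proof}

\section{Rays of differentials}\label{sec:rays}

We now consider points at which all the Wronskians vanish. When $\ell=3$ such points always exist, because there is only one Wronskian.

Let $\BB$ and $\BB_0$ be the vector bundles over the Teichm\"uller space of $S$ with fibres $B(X)$ and $B_0(X)$. For $(X,q)\in\BB$ and $x\in X$, let $U(X,q,x)$ be the squared norm at $x$ of the form $F\,dz\wedge d\zb$ associated to $f_q$, measured with the hyperbolic metric. The next lemma is standard; for general results on analytic dependence, see \cite{slegers}.

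\begin{lemma}\label{analytic}
The class in $\Hit$ and the induced metric of $f_q$ depend smoothly on $(X,q)\in\BB$, and $U$ is smooth. For fixed $(X,q,x)$, the function $t\mapsto U(X,t\cdot q,x)$ is real analytic on $\R$ and is positive at $t=0$.
\end{lemma}

\begin{proof}
Let $h_0$ solve Hitchin's equation for a Higgs field $\Phi$ of the form \eqref{section}. Write nearby metrics as $h_0\exp\xi$, where $\xi$ is a Hermitian section of the adjoint bundle. After conjugation by $\exp(\xi/2)$, Hitchin's equation for nearby Higgs fields takes the form $\mathcal E(s_1,\dots,s_\ell,\xi)=0$. Here $\mathcal E$ is a real analytic map, defined for Hermitian sections $\xi$ of class $C^{r+2,\alpha}$, with values in the Hermitian sections of class $C^{r,\alpha}$; the integer $r\geq0$ is arbitrary and $0<\alpha<1$.

The derivative of $\mathcal E$ with respect to $\xi$ at the given solution is a self-adjoint elliptic operator. Its quadratic form is a non-zero multiple of
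$$
\int_X|\bar\pa\xi|^2+|[\Phi,\xi]|^2 .
$$
An element of its kernel is therefore a holomorphic section of the centralizer of $\Phi$. Since $\Phi$ is everywhere regular, the gradients of the $P_j$ at $\Phi$ form a basis of the centralizer at each point \cite{kostant}. The centralizer bundle is thus $\bigoplus_jK_X^{1-d_j}$, which has no non-zero holomorphic sections. So the derivative is invertible.

By the analytic implicit function theorem and uniqueness of the solution, the metric depends real analytically on the $s_j$. These are polynomials in $t$, so $U(X,t\cdot q,x)$ is real analytic in $t\in\R$. It is positive at $t=0$ by Proposition \ref{discriminant}. When $X$ varies, the coefficients of the equation vary smoothly, and the smooth implicit function theorem gives the first assertion.
\end{proof}

We call $q\in B_0(X)$ \emph{isotrivial} if there are an integer $k\ge1$, a differential $\eta\in H^0(X,K_X^k)$ and constants $c_j$ such that
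\begin{equation}\label{isotrivial}
q_j=c_j\,\eta^{d_j/k}\ \text{ if }k\mid d_j,\qquad q_j=0\ \text{ otherwise}.
\end{equation}

\begin{lemma}\label{iso}
All the Wronskians of $q\in B_0(X)$ vanish identically if and only if $q$ is isotrivial.
\end{lemma}

\begin{proof}
It is immediate that \eqref{isotrivial} makes the Wronskians vanish. Conversely, suppose that they vanish and that $J=\{j:q_j\not\equiv0\}$ is not empty. Locally, the meromorphic function $q_j'/(d_jq_j)$ is the same for all $j\in J$. Write the greatest common divisor of the $d_j$, $j\in J$, as $k=\sum_{j\in J}m_jd_j$ with $m_j\in\mathbb Z$, and put $\eta=\prod_{j\in J}q_j^{m_j}$. This is a meromorphic $k$-differential, and $\eta'/(k\eta)=q_j'/(d_jq_j)$ for $j\in J$. Hence $q_j/\eta^{d_j/k}$ is a non-zero constant. Since $q_j$ is holomorphic, so is $\eta$.
\end{proof}

\begin{theorem}\label{rays}
Suppose that $q\in B_0(X)$ is not isotrivial. Then, for every $T>0$, the minimal surface $f_{t\cdot q}$ is negatively curved for all but finitely many $t\in[0,T]$.
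\end{theorem}

\begin{proof}
By Lemma \ref{iso}, some $W_{ij}(q)$ is not identically zero. Let $x_1,\dots,x_m$ be its zeros. By \eqref{scaling} and Proposition \ref{wronskian}, for $t>0$ the curvature of $f_{t\cdot q}$ can vanish only at these points. If it does, then
$$
\prod_{r=1}^mU(X,t\cdot q,x_r)=0
$$
by Proposition \ref{gauss}. By Lemma \ref{analytic}, this product is real analytic on $\R$ and positive at $t=0$. It therefore has only finitely many zeros in $[0,T]$.
\end{proof}

\begin{example}
Let $G=\PSL(4,\R)$. A pair $(\alpha_3,\alpha_4)$ is isotrivial precisely when $\alpha_3=0$, or $\alpha_4=0$, or $(\alpha_3,\alpha_4)=(\omega^3,c\,\omega^4)$ for a holomorphic $1$-form $\omega$ and a constant $c$. The first two cases are those of \cite{dai-li}. The third is a family of complex dimension $g+1$ in a space of dimension $12(g-1)$. Theorem \ref{rays} applies to every other pair.
\end{example}

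\section{Generic Hitchin representations}\label{sec:generic}

We say that a subset of a manifold of real dimension $D$ has \emph{codimension at least $c$} if it is covered by countably many smooth images of manifolds of dimension at most $D-c$. Such a set has Hausdorff dimension at most $D-c$. If $c\ge1$, it lies in a countable union of compact null sets, and so it is null and meagre.

The following lemma is the form of the argument of \S\ref{sec:rays} which applies to families.

\begin{lemma}\label{drop}
Let $M$ be a manifold with a smooth action of the multiplicative group $\R_{>0}$. Suppose that $m\mapsto(X(m),q(m),x(m))$ is smooth, where $(X(m),q(m))\in\BB$ and $x(m)\in X(m)$. Suppose also that $X$ and $x$ are constant on orbits, and that $q(t\cdot m)=t\cdot q(m)$. Then the set of those $m$ for which $x(m)$ is a degenerate point of $f_{q(m)}$ has codimension at least one in $M$.
\end{lemma}

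\begin{proof}
Put $u(m)=U(X(m),q(m),x(m))$, and let $V$ be the vector field which generates the action. By Proposition \ref{gauss}, $u$ vanishes on the set in question. By Lemma \ref{analytic}, $u$ is smooth, and $t\mapsto u(t\cdot m)$ does not vanish to infinite order at $t=1$. So every zero of $u$ belongs to one of the sets
$$
\{m\in M: V^ru(m)=0,\ V^{r+1}u(m)\ne0\},\qquad r=0,1,2,\dots .
$$
Each of these is a smooth hypersurface, or is empty.
\end{proof}

\begin{theorem}\label{generic}
Let $G$ have rank $\ell\ge3$, and let $g\ge2$.
\begin{enumerate}
\item[(i)] For every $X$, the set of $q\in B_0(X)$ for which $f_q$ is not negatively curved is closed, and has codimension at least $2\ell-5$. The same holds for the corresponding set of pairs $(X,q)$ in $\BB_0$.
\item[(ii)] Outside a subset of $\Hit$ of codimension at least $2\ell-5$, all the equivariant minimal surfaces of a Hitchin representation have strictly negative Gauss curvature.
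\end{enumerate}
In particular, {\rm(B)} holds for almost every Hitchin representation into $\PSL(n,\R)$, $n\ge4$, and the exceptions have codimension at least $2n-7$.
\end{theorem}

\begin{proof}
(i) The sets are closed, because $S$ is compact and $\kappa$ depends continuously on the data. We estimate the dimension in $\BB_0$; for a single $X$, hold $X$ fixed in what follows. Let $D=\dim_\R\BB_0$.

Cover the space of pairs $(X,x)$, $x\in X$, by countably many open sets, each carrying a smooth function $z$ which is a complex coordinate on the fibres. Over one of these sets, let
$$
M=\bigl\{(X,q,x,a):\ q\in B_0(X),\ a\in\C,\ \ q_j'(x)=a\,d_j\,q_j(x)\ \text{for }2\le j\le\ell\bigr\}.
$$
For fixed $(X,x,a)$, these are $\ell-1$ complex linear conditions on $q$, and they are independent by Lemma \ref{jets}. Hence $M$ is the total space of a vector bundle, and
$$
\dim_\R M=D+2+2-2(\ell-1)=D-2(\ell-3).
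$$
The action $q\mapsto t\cdot q$, with $X$, $x$ and $a$ fixed, preserves $M$.

Suppose that the curvature of $f_q$ vanishes at $x$. Then $\psi=a\phi$ at $x$ for some $a\in\C$, by Proposition \ref{gauss}. By \eqref{chain} and Euler's identity, $(X,q,x,a)\in M$. Lemma \ref{drop} shows that the points of $M$ obtained in this way lie in countably many manifolds of dimension $D-2(\ell-3)-1$. Projecting to $\BB_0$ gives (i).

(ii) The map $\BB_0\to\Hit$ which sends $(X,q)$ to its representation is smooth. Teichm\"uller space and $H^0(X,K_X^2)$ have the same dimension, so $\dim\BB_0=\dim\Hit$. The image of the exceptional set of (i) therefore has codimension at least $2\ell-5$. Every equivariant minimal surface of a Hitchin representation is of the form $f_q$ with $(X,q)\in\BB_0$. So, for a representation outside this image, all of them are negatively curved.
\end{proof}

\section{Non-conformal harmonic maps}\label{sec:harmonic}

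We now allow $q_1\ne0$. Both cases of Proposition \ref{gauss} must then be considered, and the conditions they impose on the $1$-jet of $q$ are no longer holomorphic. Fix a maximal abelian subspace $\fa\subset\pp$. Since $G$ is split, $\dim\fa=\ell$.

\begin{proposition}\label{abelian}
Let $x$ be a degenerate point of $f_q$. Then there is a non-zero $\la\in\fa_\C$ with
\begin{equation}\label{zero-jet}
q_j(x)=P_j(\la),\qquad 1\le j\le\ell,
\end{equation}
such that either $\la=e^{i\theta}v$ with $\theta\in\R$ and $v\in\fa$, or
\begin{equation}\label{one-jet}
q_j'(x)=dP_j(\la)(a\la+b\bar\la),\qquad 1\le j\le\ell,
\end{equation}
for some $a,b\in\C$.
\end{proposition}

\begin{proof}
As $F(x)=0$, the real and imaginary parts of $\phi(x)$ lie in a maximal abelian subspace of $\pp$. The group $H$ acts transitively on such subspaces. We may therefore identify the tangent space at $f(x)$ with $\pp$ in such a way that $\la=\phi(x)$ lies in $\fa_\C$. By \eqref{chain}, cases (i) and (ii) of Proposition \ref{gauss} give the two alternatives.
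\end{proof}

\begin{theorem}\label{harmonic}
Let $G$ have rank $\ell\ge3$, and let $X$ be any closed Riemann surface of genus $g\ge2$.
\begin{enumerate}
\item[(i)] Outside a closed subset of $\Hit$ of codimension at least $\ell-2$, the equivariant harmonic map $\widetilde X\to N$ is an immersion with negative Gauss curvature.
\item[(ii)] If $\ell\ge4$, then for $q$ outside a subset of $B(X)$ of codimension at least $\ell-3$, all the maps $f_{t\cdot q}$, $t\in\C$, are immersions with negative Gauss curvature.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify $\Hit$ with $B(X)$, and let $D=\dim_\R B(X)$. Being a negatively curved immersion is an open condition on $q$. Cover $X$ by finitely many coordinate charts. Over each of them we define three manifolds, in which $\la$ ranges over $\fa_\C\setminus\{0\}$ and $a,b$ range over $\C$.

Let $M_1$ consist of the $(q,x,e^{i\theta},v)$, with $v\in\fa\setminus\{0\}$, which satisfy \eqref{zero-jet} for $\la=e^{i\theta}v$. Let $M_2$ consist of the $(q,x,\la,a,b)$ which satisfy \eqref{zero-jet} and \eqref{one-jet}; if $g=2$, we exclude the Weierstrass points $x$. If $g=2$, let $M_3$ consist of the $(q,x,\la,a,b)$, with $x$ one of the six Weierstrass points, which satisfy \eqref{zero-jet} for all $j$ and \eqref{one-jet} for $j\ge2$. If $g>2$, let $M_3$ be empty.

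In each case, once the other variables are fixed, the equations prescribe the value of a linear map of $q$ which is onto by Lemma \ref{jets}. So each $M_i$ is the total space of an affine bundle, and
\begin{align*}
\dim M_1&=D+2+(\ell+1)-2\ell=D-(\ell-3),\\
\dim M_2&=D+2+(2\ell+4)-4\ell=D-2(\ell-3),\\
\dim M_3&=D+(2\ell+4)-2(2\ell-1)=D-2(\ell-3)\qquad(g=2).
\end{align*}
The group $\C^*$ acts on $M_2$ and $M_3$ by
$$
t\cdot(q,x,\la,a,b)=(t\cdot q,\ x,\ t\la,\ a,\ bt/\bar t\,),
$$
and on $M_1$ by $t\cdot(q,x,e^{i\theta},v)=(t\cdot q,\ x,\ e^{i\theta}t/|t|,\ |t|v)$.

By Proposition \ref{abelian}, every pair $(q,x)$ with $x$ degenerate for $f_q$ lifts to one of the $M_i$. The union of the images of the $M_i$ in $B(X)$ is $\C^*$-invariant and has codimension at least $\ell-3$. This proves (ii), the value $t=0$ being covered by Proposition \ref{discriminant}. Lemma \ref{drop}, applied to each $M_i$, lowers the dimension by one more, which proves (i).
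\end{proof}

\begin{corollary}\label{all-structures}
If $\ell\ge6g-3$, then almost every Hitchin representation has the following property: for every conformal structure on $S$, the equivariant harmonic map is an immersion with negative Gauss curvature.
\end{corollary}

\begin{proof}
Let $X$ vary in the proof of Theorem \ref{harmonic}, using charts as in the proof of Theorem \ref{generic}. When $g=2$, the Weierstrass points vary smoothly with $X$. We find that the pairs $(X,q)$ having a degenerate point form a set of codimension at least $\ell-2$ in $\BB$. Since $\dim\BB=\dim\Hit+6g-6$, its image in $\Hit$ has codimension at least $\ell-6g+4\ge1$.
\end{proof}

\begin{remark}\label{open}
(a) Where $\delta(q)\ne0$, we can solve $q_j=P_j(\la)$ locally for a holomorphic map $\la$ into $\fa_\C$. Then $2\,\mathrm{Re}\int\la\,dz$ is a harmonic map into the Euclidean space $\fa$. Up to normalization, it is the \emph{toral map} with which Sagman and Smillie \cite{sagman-smillie-local} compare $f_{t\cdot q}$ as $t\to\infty$. Since the $dP_j(\la)$ are independent on $\fa_\C$, equation \eqref{one-jet} says that $\la'=a\la+b\bar\la$. Thus Proposition \ref{abelian} says that, at every energy, a degenerate point of the Hitchin harmonic map is a degenerate point of the toral map.

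(b) We have not shown that the exceptional sets in Theorems \ref{rays}, \ref{generic} and \ref{harmonic} are empty, as the conjectures predict. Nor do we prove (A) for generic representations. Our argument needs a condition on the jet of $q$, and the equation $F=0$ alone gives us only the open condition $\delta(q)\ne0$. The only cases of (A) obtained here are those of Proposition \ref{discriminant}.
\end{remark}

\end{document}
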